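\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}

\title[The independence decomposition and vertex cover kernels]{The Independence Decomposition and the Order of Vertex Cover Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{kernel} for Vertex Cover is a polynomial-time algorithm which replaces the question of whether a graph has a vertex cover of size $k$ by an equivalent question about a small graph. Removing a maximum critical independent set and its neighbors leaves at most $2k$ vertices, and it is an old problem whether the coefficient $2$ can be lowered. Three lower bounds are proved here, assuming only that $\NP\neq\coNP$. For every $\Delta\geq3$, Vertex Cover on graphs of maximum degree at most $\Delta$ has no kernel with $(2-\varepsilon)k$ vertices, so for these graphs the coefficient $2$ is optimal. For arbitrary graphs there is a constant $\delta>0$ such that no kernel has $(1+\delta)k$ vertices; only the trivial bound $(1-\varepsilon)k$ was known. Finally, $2$ is optimal for arbitrary graphs among kernels which do not increase the excess of $k$ over the linear programming bound.
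\end{abstract}

\maketitle

\section{Introduction}

A vertex cover is the complement of an independent set. An instance of the Vertex Cover problem is a graph $G$ together with an integer $k\geq0$, and it is a yes-instance if $G$ has a vertex cover with at most $k$ vertices. Critical independent sets reduce this problem, in polynomial time, to a graph with at most $2k$ vertices. The subject of this paper is whether any efficient reduction can do better. It will be shown that, for graphs of bounded degree, none can, and that for arbitrary graphs none can come arbitrarily close to $k$ vertices.

Graphs are finite and simple. The order, independence number, vertex covering number and matching number of $G$ are written $n(G)$, $\alpha(G)$, $\tau(G)=n(G)-\alpha(G)$ and $\mu(G)$. For a set $S$ of vertices, $N(S)$ is its neighborhood and $G[S]$ is the subgraph it induces. Logarithms are binary, and $[t]=\{1,\dots,t\}$. A \emph{K\"onig-Egerv\'ary graph} is one with $\tau=\mu$. An independent set $I$ is \emph{critical} if it maximizes $|I|-|N(I)|$. The starting point is the following decomposition.

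\begin{thm}\label{t:larson} (Larson, \cite{Lars})
Let $I_c$ be a critical independent set of $G$ of largest cardinality, let $X=I_c\cup N(I_c)$, and let $X^c=V(G)\setminus X$. Then $G[X]$ is a K\"onig-Egerv\'ary graph, $\alpha(G)=|I_c|+\alpha(G[X^c])$, and in $G[X^c]$ every non-empty independent set has more neighbors than elements. Such a set $I_c$ can be found in polynomial time.
\end{thm}

A \emph{kernel with $f(k)$ vertices} is a deterministic polynomial-time algorithm which turns each instance $(G,k)$ into an instance $(G',k')$ with the same answer and with $n(G')\leq f(k)$. The graph $G'$ need not resemble $G$, and $k'$ may exceed $k$. It can always be assumed that $k'\leq n(G')$. A kernel for a class of graphs takes and returns graphs in that class. A \emph{compression with $f(k)$ bits} is a deterministic polynomial-time algorithm which turns each instance into a string of at most $f(k)$ bits, and never gives the same string to a yes-instance and a no-instance. All size bounds are required only for large $k$.

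By Theorem \ref{t:larson}, $(G,k)$ is equivalent to $(G[X^c],k-|N(I_c)|)$, and $|X^c|\leq2\tau(G[X^c])$. So either the answer is evidently no, or $|X^c|\leq2k$. This is a kernel with $2k$ vertices, and it preserves every bound on the degree. The results of this paper are that, unless $\NP=\coNP$, the following hold for every $\varepsilon>0$.
\begin{enumerate}
\item For each $\Delta\geq3$, the graphs of maximum degree at most $\Delta$ have no kernel with $(2-\varepsilon)k$ vertices and no compression with $(\Delta-2-\varepsilon)k\log k$ bits. Both constants are sharp (Theorem \ref{t:degree}).
\item For an absolute constant $\delta>0$, arbitrary graphs have no kernel with $(1+\delta)k$ vertices and no compression with $(\frac12+\delta)k^2$ bits (Theorem \ref{t:general}).
\item Arbitrary graphs have no kernel with $(2-\varepsilon)k$ vertices that does not increase the excess of $k$ over the fractional covering number (Theorem \ref{t:excess}).
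\end{enumerate}
The constant $\delta$ obtained is very small. Whether arbitrary graphs have an unrestricted kernel with $(2-\varepsilon)k$ vertices is not settled here.

The bound $2k$ goes back to the 1975 theorem of Nemhauser and Trotter \cite{NemhTrot}, and was stated as a kernel by Chen, Kanj and Jia \cite{ChenKanjJia}. It was lowered to $2k-c$ by Soleimanfallah and Yeo \cite{SoleYeo}, and to $2k-c\log k$ by Lampis \cite{Lamp}, for any constant $c$. In the other direction, a kernel with $(1-\varepsilon)k$ vertices could be repeated until the graph had bounded order, giving $\mathrm{P}=\NP$. As far as we know, no larger coefficient had been excluded for arbitrary graphs. For maximum degree $\Delta$, the duality argument of Chen, Fernau, Kanj and Xia \cite{ChenFern}, with Brooks' theorem, gives the coefficient $\Delta/(\Delta-1)$. Hardness of approximation within a factor below $2$ \cite{KhotRege,Open} bears only on kernels from which approximate solutions can be recovered. Dell and van Melkebeek \cite{DellMelk} excluded compressions with $O(k^{2-\varepsilon})$ bits unless $\NP\subseteq\coNP/\mathrm{poly}$, and Fomin and Golovach \cite{FomiGolo} recently obtained this from $\NP\neq\coNP$. A bound of that form says nothing about the coefficient of $k$.

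\section{A Counting Lemma}\label{s:counting}

All three lower bounds come from one principle. If many graphs can be told apart by a few simple tests, then a compression must have at least as many outputs as there are graphs. Pigeonhole arguments against compression begin with Fortnow and Santhanam \cite{FortSant}. The use of collisions to prune a search tree, and of parity equations to avoid advice, is taken from Fomin and Golovach \cite{FomiGolo}. Ruling out one value of a short digest of a witness is an idea from the theory of membership comparable sets \cite{Siva}. A principle of the same kind, stated for lookup tables, is applied to edge modification problems in \cite{Meta}. The version needed here must lose no constant factor and must respect degree three, so it is proved in full.

Circuits have fan-in at most two, and their size counts inputs, gates and outputs. The first lemma is a standard reduction.

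\begin{lem}\label{l:circuit}
Given a circuit of size $\sigma$ with an accepting gate and distinct marked gates $y_1,\dots,y_z$, one can construct in polynomial time a graph $D$ of order $O(\sigma)$ and maximum degree at most $3$, distinct vertices $d_1,\dots,d_z$ of degree $2$, and an integer $\beta\geq\alpha(D)$, with the following property. The sets $\{j:d_j\in I\}$, for independent sets $I$ of size $\beta$, are exactly the sets $\{j:y_j=1\}$ that occur on accepted inputs.
\end{lem}

\begin{proof}
Use one variable for each input and gate, and $O(\sigma)$ clauses of at most three literals, to say that the gates compute correctly and that the circuit accepts. For a variable with $o$ occurrences take a cycle of length $2o+4$, with vertices labeled alternately true and false. For a clause take a clique on its literals. Join each literal to a vertex of its variable's cycle whose label falsifies it, using each cycle vertex at most once. Let $d_j$ be an unused true vertex on the cycle of $y_j$, and let $\beta$ be the number of clauses plus half the total length of the cycles.

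Then $\alpha(D)\leq\beta$. An independent set of size $\beta$ consists of one label class from each cycle, which gives an assignment, and one true literal from each clause. Every satisfying assignment arises in this way.
\end{proof}

Fix a positive integer $r$. A \emph{test family} consists of the following objects, for each large integer $t$:
\begin{itemize}
\item a set $V_t$ and an integer $a_t\leq|V_t|$;
\item a list of $z_t\geq t$ subsets of $V_t$, called \emph{ports};
\item a set of $r$-tuples of ports, called \emph{queries}; and
\item a set $\mathcal H_t$ of graphs on $V_t$, each with independence number at most $a_t$.
\end{itemize}
A graph $H\in\mathcal H_t$ \emph{passes} a collection of ports if it has an independent set of size $a_t$ avoiding all of them. The \emph{profile} of $H$ is the set of queries it passes, and $\rho_t$ is the number of different profiles. It is required that, in time polynomial in $t$, one can construct the first three items, decide membership in $\mathcal H_t$, and compute the profile of a member.

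The family has \emph{degree $\Delta$} if its graphs have maximum degree at most $\Delta$, and the ports are distinct single vertices whose degree is less than $\Delta$ in each of these graphs.

\begin{lem}\label{l:counting} (The Counting Lemma)
For each $r$ there is an integer $K=K(r)$ with the following property. Given a test family, let
\[
k_t=|V_t|-a_t+Kz_t.
\]
Suppose there is a compression which, for all large $t$, takes fewer than $\rho_t$ values on the instances $(G,k_t)$ in which $G$ has an induced subgraph in $\mathcal H_t$. Then $\NP=\coNP$. If the family has degree $\Delta\geq3$, the compression need only be defined on graphs of maximum degree at most $\Delta$.
\end{lem}

\begin{proof}
Let $\psi$ be a circuit with an accepting gate and an output string of length $\nu$. Let $U$ be the set of strings it outputs on accepted inputs. The first step is a nondeterministic polynomial-time \emph{listing procedure}. Each of its branches either aborts or returns a list of strings, and some branch does not abort. If $U$ has exactly one element, then every list returned contains that element.

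Let $t=|\psi|^2+t_0$, where $|\psi|$ is the size of $\psi$ and $t_0$ is a large constant. Put $z=z_t$ and $\lambda=r\lceil\log z\rceil=O(\log t)$. A string in $\{0,1\}^\lambda$ names $r$ ports, numbers out of range being ignored. So each query has a code in $\{0,1\}^\lambda$.

Let $i\leq\nu$ and let $h:\mathbb F_2^i\to\mathbb F_2^\lambda$ be an affine map. Extend $\psi$ so that it applies $h$ to the first $i$ bits of its output, and sets $y_j=1$ exactly when the result names port $j$. The circuit $\psi$ and the map $h$ have total size $O(\sqrt t\log t)$, which is at most $z$ when $t_0$ is large. The decoding takes $O(rz)$ gates. So the graph $D$ of Lemma \ref{l:circuit} has at most $Kz$ vertices, where $K$ depends only on $r$.

For $H\in\mathcal H_t$, take the disjoint union of $H$ and $D$, and join $d_j$ to every vertex of port $j$. An independent set of size $a_t+\beta$ must have $a_t$ vertices in $H$ and $\beta$ vertices in $D$. Its complement has size $|V_t|-a_t+n(D)-\beta\leq k_t$. Add isolated edges to make up the difference from $k_t$, and call the result $G(H,h)$. Then $(G(H,h),k_t)$ is a yes-instance if, and only if, for some $u\in U$ the graph $H$ passes the ports named by $h(u_1\dots u_i)$. If the family has degree $\Delta\geq3$, then $G(H,h)$ has maximum degree at most $\Delta$.

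The procedure starts with the list $F$ containing only the empty string. For $i=1,\dots,\nu$ it replaces each string in $F$ by its two extensions. Then, as long as $|F|>4^\lambda$, it guesses an affine map $h$ and graphs $H,H'\in\mathcal H_t$, and aborts unless
\begin{enumerate}
\item $h(F)=\{0,1\}^\lambda$,
\item $H$ and $H'$ have different profiles, and
\item $(G(H,h),k_t)$ and $(G(H',h),k_t)$ are compressed to the same string.
\end{enumerate}
It picks a query passed by exactly one of $H$ and $H'$, and removes from $F$ the strings that $h$ maps to the code of this query. By (1), at least one string is removed. If $U=\{u\}$, the prefix of $u$ is not removed, since otherwise the two instances in (3) would have different answers. As $4^\lambda$ is polynomial in $t$, the procedure takes polynomial time.

Suitable guesses always exist. The values of a random affine map at distinct points are uniform and pairwise independent. By Chebyshev's inequality, $h(F)$ misses a given value with probability at most $2^\lambda/|F|<2^{-\lambda}$. So some $h$ satisfies (1). For this $h$, the pigeonhole principle provides $H$ and $H'$ satisfying (2) and (3).

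The second step is to certify that a circuit $\varphi$ with $n$ inputs is unsatisfiable. The verifier keeps an affine subspace $A\subseteq\mathbb F_2^n$, initially the whole space, such that $A$ contains a satisfying assignment if $\varphi$ has one.

Suppose $A$ has more than one point. For $d=0,\dots,n$, let $\psi_d$ be a circuit of polynomial size which reads $d+1$ points, accepts if they are affinely independent satisfying assignments in $A$, and outputs a canonical description of their affine hull (its equations in reduced echelon form). Run the listing procedure on each $\psi_d$, rejecting if it aborts. Let $\mathcal F$ be the set of non-empty affine subspaces described in the lists. If the satisfying assignments in $A$ have a non-empty affine hull $B$, then $B$ is the only output of $\psi_{\dim B}$ on accepted inputs. So $B\in\mathcal F$.

The verifier evaluates $\varphi$ at every point of each member of $\mathcal F$ that has at most $2|\mathcal F|$ points, and rejects if it finds a satisfying assignment. Otherwise it guesses a linear form $\xi$, and checks that $\xi$ is non-constant on $A$ and on each of the larger members of $\mathcal F$. Such a form exists: a random form is constant on an affine subspace with $N$ points with probability $1/N$, and these probabilities sum to less than $1$. The verifier replaces $A$ by $\{x\in A:\xi(x)=0\}$. If $\varphi$ is satisfiable, then $B$ was one of the larger members, so $\xi$ takes both values on the satisfying assignments in the old space $A$. Hence the new space still contains one.

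After $n$ rounds $A$ is a single point, and the verifier accepts if this point does not satisfy $\varphi$. Some branch accepts if, and only if, $\varphi$ is unsatisfiable. Thus $\NP=\coNP$.
\end{proof}

\section{Graphs of Bounded Degree}\label{s:degree}

A graph of order $n$ and maximum degree $\Delta$ holds at most about $(\frac\Delta2-1)n\log n$ bits. It will be shown that bipartite graphs with a perfect matching, for which $\tau=n/2$, can hold almost this many, and that the bits can be read through a small fraction of the vertices.

\begin{lem}\label{l:encoding}
Fix $\Delta\geq3$. A graph of order $n$ and maximum degree at most $\Delta$ can be encoded in polynomial time by a string of $(\frac\Delta2-1)n\log n+O(n)$ bits which determines it up to isomorphism.
\end{lem}

\begin{proof}
Consider a component with $n_i$ vertices. Write a rooted spanning tree as a string of $2n_i$ balanced parentheses; this also numbers the vertices. At most $(\frac\Delta2-1)n_i+1$ edges remain. For each vertex, write in unary the number of remaining edges to later vertices, followed by their other ends, using $\lceil\log n_i\rceil$ bits for each. Sum over the components, and note that $\sum\log n_i\leq n$.
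\end{proof}

\begin{lem}\label{l:layers}
For fixed $\Delta\geq3$ and $L\geq1$ there is a test family of degree $\Delta$ with $r=2$, $z_t=2t$, $|V_t|-a_t=(L+1)t$, and
\[
\log\rho_t\geq L(\Delta-2)\,t\log t-O(t).
\]
\end{lem}

\begin{proof}
Choose permutations $\pi_{i,j}$ of $[t]$, for $i\in[L]$ and $j\in[\Delta-1]$, where every $\pi_{i,1}$ is the identity. Form a digraph on the nodes $(i,x)$, for $0\leq i\leq L$ and $x\in[t]$, with arcs from $(i-1,x)$ to each $(i,\pi_{i,j}(x))$. The graph $H$ has two adjacent vertices $v^+$ and $v^-$ for each node $v$, and an edge $v^+w^-$ for each arc from $v$ to $w$. Let $\mathcal H_t$ be the set of these graphs, and let $a_t=(L+1)t$.

The ports are the vertices $(0,x)^-$ and $(L,y)^+$, which have degree one. The queries are the pairs $((0,x)^-,(L,y)^+)$. Every vertex has degree at most $\Delta$. Membership in $\mathcal H_t$ can be tested by network flow. Indeed, a regular bipartite multigraph is a union of perfect matchings. So it suffices to decide whether the arcs between consecutive layers include the identity arcs, and can be given positive integer multiplicities that make all degrees $\Delta-1$.

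The edges $v^+v^-$ form a perfect matching, so $\alpha(H)\leq a_t$. An independent set of size $a_t$ chooses a sign at every node. A choice of signs is independent exactly when no arc leads from a plus node to a minus node. Hence $H$ passes the query $((0,x)^-,(L,y)^+)$ if, and only if, there is no directed path from $(0,x)$ to $(L,y)$. So the profile can be computed efficiently, and it determines the sets
\[
R(x)=\{y:\text{there is a directed path from }(0,x)\text{ to }(L,y)\}.
\]
Each $R(x)$ has at most $\Delta^L$ elements. It contains every $\pi_{i,j}(x)$, as is seen by following identity arcs at all steps but the $i$th. A given profile therefore leaves at most $\Delta^{Lt}$ possibilities for each of the $L(\Delta-2)$ free permutations. Thus $\rho_t\geq(t!/\Delta^{Lt})^{L(\Delta-2)}$.
\end{proof}

\begin{thm}\label{t:degree}
Let $\Delta\geq3$ and $0<\varepsilon<1$. Unless $\NP=\coNP$, Vertex Cover on graphs of maximum degree at most $\Delta$ has
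\begin{enumerate}
\item no compression with $(\Delta-2-\varepsilon)k\log k$ bits, and
\item no kernel with $(2-\varepsilon)k$ vertices.
\end{enumerate}
It does have a kernel with $2k$ vertices, and a compression with $(\Delta-2)k\log k+O(k)$ bits.
\end{thm}

\begin{proof}
Let $K=K(2)$. This constant does not depend on the test family, so $L$ can be fixed with
\[
(\Delta-2-\varepsilon)(L+1+2K)<L(\Delta-2).
\]
For the family of Lemma \ref{l:layers}, $k_t=(L+1+2K)t$. Hence, for large $t$, there are fewer than $\rho_t$ strings of length at most $(\Delta-2-\varepsilon)k_t\log k_t$. The Counting Lemma \ref{l:counting} now gives (1).

Apply Lemma \ref{l:encoding} to the output of a kernel with $ck$ vertices, and record $k'$ as well. This is a compression with $\frac c2(\Delta-2)k\log k+O(k)$ bits. For $c<2$ it is excluded by (1), proving (2). The kernel given by Theorem \ref{t:larson} has $c=2$, proving the last statement.
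\end{proof}

\section{Arbitrary Graphs}\label{s:general}

A graph of order $k$ holds about $k^2/2$ bits. To exclude kernels with $(1+\delta)k$ vertices, more than this must be stored in a graph with covering number $k$. The plan is to add many small disjoint cliques. A clique of order $C$ offers $C$ possible edges to every other vertex, but adds only $C-1$ to the covering number.

The difficulty is that the neighborhood of a typical vertex contains a constant fraction of these cliques entirely. No maximum independent set contains such a vertex, so its edges cannot be read. The remedy is a small auxiliary graph which makes up exactly for the lost cliques, wherever they are. Graphs whose independence number survives many deletions also appear in work on the Bollob\'as--Erd\H os--Tuza conjecture \cite{Alon,Xu}. Those constructions are not used here. The present task is easier, since the auxiliary vertices are not exposed to the random deletions.

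Let $K=K(9)$. Fix an even integer $s\geq6$ so large that, with $c=\lceil400\log s\rceil$ and $C=8c$,
\begin{equation}\label{e:s}
6s+K(C+3)<s^2/4.
\end{equation}
This is possible because $C=O(\log s)$. For large $t$, put
\[
m=ts^2/2,\qquad g=\left\lfloor\frac{\log t}{6\log s}\right\rfloor,
\]
so that $s^{6g}\leq t<s^{6g+6}$.

\begin{lem}\label{l:girth}
For large $t$, one can construct in polynomial time a bipartite graph $\Gamma$ between $m$ \emph{cells} and $3t$ \emph{grids}, with $t$ grids of each type $i\in\mathbb Z_3$, such that
\begin{enumerate}
\item each cell $x$ is adjacent to exactly one grid $A_i(x)$ of each type $i$,
\item each grid is adjacent to at most $s^2$ cells, and
\item every cycle contains more than $g$ grids.
\end{enumerate}
\end{lem}

\begin{proof}
Add the cells one at a time. Before each step, fewer than $t/2$ grids of each type have $s^2$ cells. A grid shares a cell with at most $2s^2$ other grids. So at most $(2s^2+1)^g\leq s^{3g}\leq\sqrt t$ grids are within distance $2g$ of any given grid. There are therefore three grids, one of each type, which have fewer than $s^2$ cells and are pairwise at distance more than $2g$. Join the new cell to these.
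\end{proof}

A cell is said to \emph{lie in} the grids adjacent to it. For each grid, place its cells in distinct positions of an $s\times s$ array. Define a graph $W$ as follows.
\begin{itemize}
\item Each cell $x$ has a clique $Q_x$ of order $C$, with vertices labeled by $\{0,1\}^{\mathbb Z_3}\times[c]$. The three bits of the label divide $Q_x$ into eight \emph{parts} of size $c$.
\item Each grid has a clique of $s$ \emph{row vertices}, a clique of $s$ \emph{column vertices}, and an \emph{idle vertex} adjacent to all $2s$ of these. A row vertex and a column vertex of the grid are adjacent exactly when their common position holds no cell.
\item Let $R_i(x)$ and $T_i(x)$ be the row vertex and the column vertex of $x$ in $A_i(x)$. Join $R_i(x)$ to the vertices of $Q_x$ whose bit $i$ is $0$, and $T_i(x)$ to those whose bit $i$ is $1$.
\item Join $R_i(x)$ to $T_{i+1}(x)$, for every cell $x$ and every $i\in\mathbb Z_3$.
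\end{itemize}
A set of vertices \emph{pays for} the cell $x$ if it contains both $R_i(x)$ and $T_i(x)$ for some $i$.

\begin{lem}\label{l:upper}
$\alpha(W)\leq m+3t$. An independent set of size $m+3t$ meets $Q_x$ for every cell $x$ that it does not pay for.
\end{lem}

\begin{proof}
Let $I$ be independent. Each grid contributes at most two vertices to $I$. If it contributes two, then they pay for a cell $x$, and $I$ misses $Q_x$. Two grids cannot pay for the same cell $x$, since their types are $i$ and $i+1$ for some $i$, and $R_i(x)$ is adjacent to $T_{i+1}(x)$. So if $I$ pays for $e$ cells, it has at most $3t+e$ vertices in the grids and at most $m-e$ in the cliques $Q_x$. Both statements follow.
\end{proof}

For a set $E$ of cells, let $\Gamma_E$ be the subgraph of $\Gamma$ formed by all edges at those grids which contain a cell of $E$.

\begin{lem}\label{l:absorb}
If $\Gamma_E$ is a forest, then $W$ has an independent set $J$ of $3t+|E|$ row, column and idle vertices such that, for each cell $x\notin E$, some part of $Q_x$ has no neighbor in $J$. If a cell $x_0\notin E$ is specified, $J$ can be chosen to contain the idle vertices of its three grids.
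\end{lem}

\begin{proof}
Root each component of $\Gamma_E$ at a cell, using $x_0$ if it belongs to the component. Working away from the roots, assign to each $x\in E$ one of its child grids, by the following rule. If $x$ is a root, any of its grids will do. Otherwise let $A_i(x)$ be the parent of $x$. If this grid has been assigned to its own parent $x'$, and $R_i(x')=R_i(x)$, then assign $A_{i-1}(x)$ to $x$. In all other cases assign $A_{i+1}(x)$ to $x$.

Let $J$ contain the row and column vertices of each $x\in E$ in its assigned grid, and the idle vertex of each unassigned grid. A grid can be assigned only to its parent, so $|J|=3t+|E|$. The grids of $x_0$ are children of $x_0$ or are not in $\Gamma_E$, so they are unassigned.

No edge inside a grid has both ends in $J$. Suppose an edge $R_j(x)T_{j+1}(x)$ does. Then both of its grids are assigned, so both are adjacent to $x$ in $\Gamma_E$. At most one child of $x$ is assigned. Hence one of the two grids is assigned to $x$, and the other is the parent $A_i(x)$, assigned to a cell $x'\neq x$. If $R_i(x')=R_i(x)$, the rule shows that the edge is $R_{i-1}(x)T_i(x)$. But $x$ and $x'$ are in different columns, so $T_i(x)\notin J$. If $R_i(x')\neq R_i(x)$, the edge is $R_i(x)T_{i+1}(x)$, and $R_i(x)\notin J$. Both cases are contradictory, so $J$ is independent.

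Finally let $x\notin E$. For each $i$, at most one of $R_i(x)$ and $T_i(x)$ is in $J$, so at most one value of bit $i$ is excluded. Choosing a permitted value for each bit gives the required part.
\end{proof}

The graphs of the test family can now be defined. Let $b=\lceil\log t\rceil$. Take disjoint cliques $P_0,P_1,\dots,P_b$, called \emph{blocks}, where $P_0=\{u_0\}$ and every other block has $\lceil2C^2m/b\rceil$ vertices. Let $P$ be their union, and let $p=|P|-1=(2C^2+o(1))m$. For $0\leq i<j\leq b$ take an independent set $S_{ij}$ of $b$ new vertices. Join it completely to all the other sets $S_{i'j'}$, and to all blocks except $P_i$ and $P_j$. Let $S$ be the union of the sets $S_{ij}$, and put
\[
V_t=V(W)\cup P\cup S,\qquad a_t=m+3t+b+2.
\]
A pair of vertices is \emph{optional} if its ends are in two different blocks among $P_1,\dots,P_b$, or if one end is in $P\setminus P_0$ and the other is in a clique $Q_x$. The number of optional pairs is
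\begin{equation}\label{e:M}
M=\Big(1-\frac1b\Big)\frac{p^2}2+Cmp.
\end{equation}
A \emph{host} is a graph on $V_t$ with the edges described above, including those of $W$, together with any set of optional pairs.

An independent subset of $P$ has at most $b+1$ vertices. An independent subset of $P\cup S$ which meets $S_{ij}$ lies in $S_{ij}\cup P_i\cup P_j$. So an independent subset of $P\cup S$ has at most $b+2$ vertices, and if it has this many then two of them are in $P$. By Lemma \ref{l:upper}, every host has independence number at most $a_t$.

Call a cell $x$ \emph{bad} for $u,v\in P$ if some part of $Q_x$ is contained in $N(u)\cup N(v)$. A \emph{$g$-path} is a path of $\Gamma$ which has exactly $g$ grids and has grids as its ends. Call a host \emph{good} if, for all $u,v\in P$ and every $g$-path, fewer than $g/2$ grids of the path contain a cell that is bad for $u,v$.

\begin{lem}\label{l:good}
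For large $t$, at least $2^{M-1}$ hosts are good, and good hosts can be recognized in polynomial time. In a good host, let $u,v\in P$, let $A$ be a grid, and let $E$ be a set of cells each of which is bad for $u,v$ or lies in $A$. Then $\Gamma_E$ is a forest.
\end{lem}

\begin{proof}
There are at most $3t(2s^2)^g\leq3t^{3/2}$ $g$-paths, so they can all be checked in polynomial time.

Choose a host uniformly at random, and fix $u,v$. Cells are bad independently, each with probability at most $\theta=8(3/4)^c\leq8s^{-166}$. At most $gs^2$ cells lie in the grids of a given $g$-path. If at least $g/2$ of these grids contain a bad cell, then at least $j=\lceil g/6\rceil$ of these cells are bad. The probability of this is at most
\[
\binom{gs^2}{j}\theta^j\leq(6\mathrm{e}s^2\theta)^j\leq s^{-144j}\leq s^{-24g}\leq s^{24}t^{-4}.
\]
Summing over the $O(t^2)$ pairs $u,v$ and all $g$-paths gives $O(t^{-1/2})$. So at least half of the hosts are good.

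A cycle in $\Gamma_E$ has more than $g$ grids. So it contains a $g$-path in which every grid contains a cell of $E$. At most $2s^2+1$ grids contain a cell of $A$. Hence at least $g-2s^2-1\geq g/2$ grids of this path contain a bad cell, and the host is not good.
\end{proof}

\begin{lem}\label{l:read}
The good hosts form a test family with $r=9$, $z_t=(C+3+o(1))t$, and $\rho_t\geq2^{M-1}$.
\end{lem}

\begin{proof}
Arrange each block $P_i$ in a square array of side $\lceil\sqrt{|P_i|}\,\rceil$. There are three kinds of ports:
\begin{enumerate}
\item the sets $P\setminus(P_i\cup P_j)$, and the sets obtained from a block by omitting one row or one column of its array;
\item for each grid, the set of its row and column vertices; and
\item for each grid $A$ of type $0$ and each label $\omega$, the set of vertices with label other than $\omega$ in the cliques $Q_x$ of the cells $x$ of $A$.
\end{enumerate}
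Their numbers are $O(b^2+b\sqrt p)=o(t)$, $3t$ and $Ct$. If $u$ and $v$ are in different blocks, then $P\setminus\{u,v\}$ is the union of five ports of the first kind. One query will be defined for each optional pair, with ports repeated if necessary to make nine. It suffices to show that a good host passes this query exactly when the pair is not an edge. Then profiles are easy to compute, and different good hosts have different profiles.

For an optional pair $u\in P_i$, $v\in P_j$, with $i<j$, the query consists of the five ports with union $P\setminus\{u,v\}$. An independent set of size $a_t$ avoiding them contains $u$ and $v$, so $uv$ is not an edge. Conversely, suppose $uv$ is not an edge. Let $E$ be the set of cells that are bad for $u,v$. By Lemma \ref{l:good}, there is a set $J$ as in Lemma \ref{l:absorb}. For each $x\notin E$, some part of $Q_x$ has no neighbor in $J$, and this part has a vertex outside $N(u)\cup N(v)$. Take one such vertex for each $x\notin E$, together with $J$, $S_{ij}$, $u$ and $v$. This set is independent, avoids the ports, and has size $(m-|E|)+(3t+|E|)+b+2=a_t$.

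Now consider an optional pair $u\in P_i$, $w\in Q_{x_0}$, and let $\omega$ be the label of $w$. The query consists of the five ports with union $P\setminus\{u,u_0\}$, the ports of the second kind for the three grids of $x_0$, and the port of the third kind for $A_0(x_0)$ and $\omega$. An independent set of size $a_t$ avoiding these ports contains $u$, has $m+3t$ vertices in $W$, and does not pay for $x_0$. By Lemma \ref{l:upper} it meets $Q_{x_0}$, where only $w$ is available. So $uw$ is not an edge.

Conversely, suppose $uw$ is not an edge. Let $E$ be the set of cells other than $x_0$ which are bad for $u,u_0$ or lie in $A_0(x_0)$. By Lemma \ref{l:good}, there is a set $J$ as in Lemma \ref{l:absorb} which contains the idle vertices of the grids of $x_0$. Then $J$ avoids the ports and contains no neighbor of $w$. A cell $x\notin E\cup\{x_0\}$ is not bad, and $Q_x$ meets none of the ports, so a vertex of $Q_x$ can be chosen as before. These vertices, with $w$, $J$, $S_{0i}$, $u$ and $u_0$, form an independent set of size $a_t$ avoiding the ports.
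\end{proof}

\begin{thm}\label{t:general}
There is a constant $\delta>0$ such that, unless $\NP=\coNP$, Vertex Cover has
\begin{enumerate}
\item no compression with $(\frac12+\delta)k^2$ bits, and
\item no kernel with $(1+\delta)k$ vertices.
\end{enumerate}
\end{thm}

\begin{proof}
Use the family of Lemma \ref{l:read}. Since $|V_t|=p+Cm+3t(2s+1)+o(t)$, inequality (\ref{e:s}) gives, for large $t$,
\[
k_t=p+(C-1)m+\big(6s+K(C+3)+o(1)\big)t\leq p+\big(C-\tfrac12\big)m.
\]
Substituting $p=(2C^2+o(1))m$ here and in (\ref{e:M}),
\begin{align*}
k_t^2&\leq\big(4C^4+4C^3-C^2-C+\tfrac14+o(1)\big)m^2,\\
2M&=\big(4C^4+4C^3+o(1)\big)m^2.
\end{align*}
So, for large $t$, $2M-k_t^2\geq C^2m^2$ and $k_t\leq3C^2m$. It follows that
\[
\log\rho_t\geq M-1\geq\Big(\frac12+\frac1{18C^2}\Big)k_t^2-1.
\]
Let $\delta=1/(20C^2)$. The Counting Lemma \ref{l:counting} gives (1). The output of a kernel with $(1+\delta)k$ vertices can be written with $\frac12(1+\delta)^2k^2+O(\log k)$ bits. Since $\delta+\delta^2/2<1/(18C^2)$, the same lemma gives (2).
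\end{proof}

A lower bound for compressions cannot raise the coefficient in (2) all the way to $2$. The reason is a well-known linear algebra argument. Number the vertices by positive integers, and give the edge $uv$ the vector $(u^iv^j+u^jv^i)_{0\leq i\leq j\leq k}$. A set $Y$ of at most $k$ vertices covers $uv$ exactly when $\prod_{y\in Y}(u-y)(v-y)=0$, and this is a homogeneous linear condition on the vector. So it is enough to keep the edges of a basis, of which there are at most $\binom{k+2}2$. A graph with at most $2k$ vertices and this many edges can be written with $1.63k^2$ bits for large $k$. That is fewer than a graph of order $1.81k$ can hold.

\section{An application: Distance from K\"onig-Egerv\'ary Graphs}\label{s:excess}

The \emph{fractional covering number} $\tau^*(G)$ is the least total weight of a non-negative weighting of the vertices in which the ends of each edge have total weight at least $1$. It satisfies $\mu\leq\tau^*\leq\min\{\tau,n/2\}$. For a K\"onig-Egerv\'ary graph, $\mu=\tau^*=\tau$. Let $f$ be either $\mu$ or $\tau^*$, and call $k-f(G)$ the \emph{excess} of the instance $(G,k)$. It measures how far the instance is from one that is settled by matching theory. Kratsch and Wahlstr\"om \cite{KratWahl} gave randomized kernels of size polynomial in the excess.

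Call a kernel \emph{monotone} if its output always satisfies
\[
k'-f(G')\leq\max\{k-f(G),0\}.
\]
For $f=\tau^*$ the standard reductions have this property. Suppose a reduction deletes a set $X$ of vertices and lowers $k$ by $|Y|$, where $Y\subseteq X$ covers every edge that meets $X$. Then $\tau^*(G)\leq\tau^*(G-X)+|Y|$, so the excess does not grow. This includes Theorem \ref{t:larson} and the crown, domination and high-degree rules. Folding a vertex of degree two is also monotone: if the merged vertex has weight $y\leq1$, give weight $y$ to the two neighbors and $1-y$ to the folded vertex. Folding can raise the maximum degree, so it is not covered by Theorem \ref{t:degree}.

\begin{lem}\label{l:table}
There is a test family with $r=3$, $z_t=3t$, $|V_t|-a_t=t^2+4t-3$ and $\rho_t=(t!)^t$, in which every graph has a matching of size $t^2$.
\end{lem}

\begin{proof}
Choose permutations $\pi_1,\dots,\pi_t$ of $[t]$. Take disjoint edges $u_{ij}v_{ij}$, for $i,j\in[t]$. Take also a complete multipartite graph on a set $A$ with parts $A_1,\dots,A_t$ of size two, and two cliques $B=\{b_1,\dots,b_t\}$ and $B'=\{b'_1,\dots,b'_t\}$. Join $u_{ij}$ to both vertices of $A_i$, and join $v_{ij}$ to $b_j$ and to $b'_{\pi_i(j)}$. Let $a_t=t^2+3$.

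An independent set $I$ has at most two vertices in $A$ and at most two in $B\cup B'$. If it has three or more in $A\cup B\cup B'$, then it meets both $A$ and $B\cup B'$, and so it misses both ends of some edge $u_{ij}v_{ij}$. Hence $|I|\leq t^2+3$. Equality requires that $I$ contain some $A_i$, $b_j$ and $b'_l$, and miss only one of the $t^2$ edges. It misses the edges with indices $(i,j)$ and $(i,\pi_i^{-1}(l))$, so $l=\pi_i(j)$. Conversely, let $l=\pi_i(j)$. Then $A_i$, $b_j$ and $b'_l$, the vertices $v_{ij'}$ with $j'\neq j$, and all the vertices $u_{i'j'}$ with $i'\neq i$ form an independent set of size $t^2+3$.

The ports are the sets $A\setminus A_i$, $B\setminus\{b_j\}$ and $B'\setminus\{b'_l\}$, and a query takes one of each kind. The query with indices $(i,j,l)$ is passed exactly when $l=\pi_i(j)$. So the profile determines the permutations.
\end{proof}

\begin{thm}\label{t:excess}
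Let $f$ be $\mu$ or $\tau^*$, and let $0<\varepsilon<1$. Unless $\NP=\coNP$, Vertex Cover has no monotone kernel with $(2-\varepsilon)k$ vertices.
\end{thm}

\begin{proof}
Suppose there is one, and that its size bound holds for $k\geq k_0\geq1$. Given an instance $(G,k)$, where it may be assumed that $k\leq n(G)$, let $e=\max\{k-f(G),k_0\}$. Apply the kernel repeatedly, as long as the current parameter exceeds $4e/\varepsilon$. The excess never exceeds $e$. So a step which starts with parameter $\kappa>4e/\varepsilon$ produces an instance $(G',\kappa')$ with
\[
\kappa'\leq e+f(G')\leq e+\tfrac12n(G')\leq e+\big(1-\tfrac\varepsilon2\big)\kappa\leq\big(1-\tfrac\varepsilon4\big)\kappa.
\]
There are $O(\log k)$ steps, and every graph produced has at most $2k$ vertices, so the process takes polynomial time. Finish by applying the kernel given by Theorem \ref{t:larson}. The result has at most $8e/\varepsilon$ vertices, and can be written with $O(e^2)$ bits.

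For the family of Lemma \ref{l:table}, $k_t=t^2+O(t)$. If $G$ contains a member of $\mathcal H_t$, then $f(G)\geq t^2$, and so $e=O(t)$ for the instance $(G,k_t)$. On these instances the compression just described takes $2^{O(t^2)}$ values. For large $t$ this is less than $(t!)^t$, and the Counting Lemma \ref{l:counting} gives $\NP=\coNP$.
\end{proof}

Theorems \ref{t:degree}, \ref{t:general} and \ref{t:excess} together describe what an improvement on the independence decomposition would have to do.

\begin{cor}
Suppose that $\NP\neq\coNP$, and that Vertex Cover has a kernel with $\gamma k$ vertices for a constant $\gamma<2$. Then
\begin{enumerate}
\item $\gamma>1+\delta$,
\item for every $\Delta\geq3$, the kernel turns some graph of maximum degree at most $\Delta$ into a graph of maximum degree greater than $\Delta$, and
\item the kernel increases $k-\mu$ on some instance, and $k-\tau^*$ on some instance.
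\end{enumerate}
\end{cor}

\end{document}
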